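\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{notation*}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def \O {\mathcal{O}}
\def \CC {\mathbb{C}}
\def \PP {\mathbb{P}}
\def \HH {\mathcal{H}}
\def \DD {\mathcal{D}}
\def \VV {\mathcal{V}}
\def \EE {\mathcal{E}}
\def \Aut {\operatorname{Aut}}
\def \Hom {\operatorname{Hom}}
\def \Spec {\operatorname{Spec}}
\def \ge {\geqslant}
\def \le {\leqslant}

\title[Infinitesimal Torelli for weighted complete intersections]{Infinitesimal Torelli problem for smooth weighted complete intersections}
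\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the infinitesimal Torelli problem for smooth well formed Fano weighted complete intersections.
In dimension at least three the differential of the period map is injective, except for even-dimensional
intersections of two quadrics and odd-dimensional double quadrics.
There are no further exceptions among smooth weighted hypersurfaces, nor among smooth weighted complete intersections
on which $\O(1)$ has a non-zero section. We deduce that in the Fano case the automorphism group acts faithfully on the middle cohomology,
apart from the classical exceptions.
\end{abstract}

\maketitle

\section{Introduction}

Consider a complex projective manifold $X$ of dimension $n$. When $X$ is deformed, the Hodge decomposition
of $H^n(X,\CC)$ moves, and one would like to know whether it detects every deformation.
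To the first order this is measured by the map
$$
\delta_X\colon H^1(X,T_X)\longrightarrow\bigoplus_{p+q=n}\Hom\big(H^q(X,\Omega_X^p),H^{q+1}(X,\Omega_X^{p-1})\big)
$$
given by cup product and contraction.

\begin{definition}
The variety $X$ \emph{satisfies the infinitesimal Torelli theorem} if $\delta_X$ is injective.
\end{definition}

The problem of deciding when this happens goes back to Griffiths, see~\cite[Problem~7.1]{Gr70}.
He treated hypersurfaces in projective spaces in~\cite{Gr69}. Peters~\cite{Pe75} and Usui~\cite{Us76} treated complete intersections
of general type, and Flenner~\cite{Fl86} settled the case of all complete intersections in projective spaces.
In dimension at least two the only exceptions there are cubic surfaces and even-dimensional intersections of two quadrics.

For complete intersections in weighted projective spaces the known results are partial.
Usui~\cite{Us78} proved the theorem for varieties of general type on which the linear system $|\O_X(1)|$ moves,
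see also~\cite{LPW77} and~\cite{Ov25}. Tu~\cite{Tu86} proved it for weighted hypersurfaces under restrictions on the weights and the degree.
Fatighenti, Rizzi, and Zucconi~\cite{FRZ19} dealt with quasi-smooth terminal Fano hypersurfaces of dimension three, and found
singular counterexamples of arbitrarily large dimension. Licht~\cite{Li22} expressed $\delta_X$ in terms of the Jacobian ring
for quasi-smooth weighted complete intersections, and applied this to the three-dimensional members of the following series.

\begin{definition}
A \emph{double quadric} is a double cover of a smooth quadric in~$\PP^{n+1}$ branched over a smooth intersection of this quadric with a quartic.
Equivalently, it is a smooth variety given in $\PP(1^{n+2},2)$ by equations $f(x)=y^2+g(x)=0$ of degrees $2$ and~$4$.
\end{definition}

For a three-dimensional double quadric $\delta_X$ is not injective, but according to~\cite{Li22} it is injective
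on the classes invariant under the covering involution.

In this paper we solve the problem for all smooth Fano weighted complete intersections, with no restriction on weights,
degrees, or codimension (see~\S\ref{section:preliminaries} for the terminology). The map $\delta_X$ is zero for Fano varieties of dimension at most two,
so we always assume that $n\ge 3$.

\begin{theorem}\label{theorem:main}
Let $X$ be a smooth well formed Fano weighted complete intersection of dimension $n\ge 3$.
Then $X$ fails to satisfy the infinitesimal Torelli theorem exactly in the following two cases.
\begin{itemize}
\item[(i)] The dimension $n$ is even, and $X$ is an intersection of two quadrics in $\PP^{n+2}$. In this case $\delta_X=0$.

\item[(ii)] The dimension $n$ is odd, and $X$ is a double quadric. In this case the kernel of $\delta_X$ is one-dimensional,
and consists of the classes anti-invariant under the covering involution.
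\end{itemize}
\end{theorem}

The second result deals with varieties that are not Fano.

\begin{theorem}\label{theorem:non-Fano}
Let $X$ be a smooth well formed weighted complete intersection of dimension $n\ge 3$ which is not Fano.
Suppose that either $H^0(X,\O_X(1))\neq 0$, or $X$ is a hypersurface. Then $X$ satisfies the infinitesimal Torelli theorem.
\end{theorem}

The Calabi--Yau case of Theorem~\ref{theorem:non-Fano} is classical, and the case $h^0(\O_X(1))\ge 2$ goes back to~\cite{Us78} and~\cite{LPW77}.
The cases we add are those where $|\O_X(1)|$ consists of a single divisor, and hypersurfaces of any degree with empty $|\O_X(1)|$.

\begin{remark}
Theorem~\ref{theorem:non-Fano} is false for $n=2$: it fails for some surfaces of multidegree $(6,6)$ in $\PP(1,2^2,3^2)$, see~\cite{Ca79}.
For $n\ge 3$ the only smooth well formed weighted complete intersections not covered by the two theorems are those of general type and codimension at least two
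with empty $|\O_X(1)|$. We do not settle this case, see~\S\ref{section:discussion}.
\end{remark}

Double quadrics behave like hyperelliptic curves: the differential of the period map has a kernel, but the map itself contracts nothing.

\begin{corollary}\label{corollary:families}
Consider a smooth proper holomorphic family over a connected complex manifold $B$. Suppose that its fibers are smooth well formed Fano weighted complete
intersections of dimension $n\ge 3$, and none of them is an even-dimensional intersection of two quadrics.
If the period map is locally constant, then the family is locally trivial. In particular, this always holds if $B=\CC$.
\end{corollary}

A standard application of infinitesimal Torelli theorems concerns the action of automorphisms on cohomology.
Its faithfulness was studied for complete intersections in projective spaces in~\cite{JL17} and~\cite{CPZ24},
and for cyclic covers of projective spaces in~\cite{LP21}. We obtain the following weighted version.
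In its statement the weights $a_0\le\ldots\le a_N$ and the degrees $d_1\le\ldots\le d_k$ refer to a presentation
of $X$ by equations without linear terms, which always exists.

\begin{theorem}\label{theorem:automorphisms}
Let $X$ be a smooth well formed Fano weighted complete intersection of dimension $n\ge 3$.
Suppose that $X$ is not a projective space, a quadric, or an intersection of two quadrics.
\begin{itemize}
\item[(i)] The group $\Aut(X)$ acts faithfully on $H^n(X,\CC)$.

\item[(ii)] The kernel of the action of $\Aut(X)$ on $H^1(X,T_X)$ has order two if~$d_k=2a_N$ and $d_j<a_N$ for all $j<k$. Otherwise it is trivial.
\end{itemize}
\end{theorem}

\begin{corollary}\label{corollary:general}
In the situation of Theorem~\ref{theorem:automorphisms}, suppose that $d_j\neq a_i$ for all $i$ and $j$, and that the equations of $X$ are general.
Then $\Aut(X)$ has order two if $d_k=2a_N$ and $d_j<a_N$ for all $j<k$, and is trivial otherwise.
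\end{corollary}

For complete intersections in projective spaces this corollary is known, see~\cite{CPZ24} and~\cite{LZ24};
for weighted hypersurfaces cf.~\cite{Es24}.

Let us describe the proof of Theorem~\ref{theorem:main}. The map $\delta_X$ is a multiplication map in a bigraded ring which contains the coordinates $x_i$
and an element $w_j$ of weight~$-d_j$ for each equation, cf.~\cite{Te90}, \cite{Ko91}, and~\cite{Li22}.
Given a non-zero class $\xi\in H^1(X,T_X)$, we need a monomial which does not annihilate $\xi$ and whose weight is exactly that of the canonical class.
Duality provides such a monomial of twice this weight. When all $a_i$ equal~$1$, one splits it into two halves, as in~\cite{Fl86};
for other weights this is often impossible. Instead, we keep only a few of its factors $w_j$, so that the weight becomes too small,
and then raise the weight one unit at a time by coordinates of weight~$1$.
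(Products of this shape were used in~\cite{PS20b} to bound Hodge numbers from below.)
A Koszul complex argument in the style of~\cite{LPW77} and~\cite{Gre84} shows that the product stays non-zero
if the base locus of $|\O_X(1)|$ is small enough. Finally, we check that smoothness forces the base locus to be that small.

\medskip

In~\S\ref{section:preliminaries} we fix the notation and study the linear system $|\O_X(1)|$.
In~\S\ref{section:products} we introduce the bigraded ring and establish non-vanishing of products in it.
Theorems~\ref{theorem:main} and~\ref{theorem:non-Fano} and Corollary~\ref{corollary:families} are proved in~\S\ref{section:proofs},
and the results on automorphisms in~\S\ref{section:automorphisms}. The remaining case is discussed in~\S\ref{section:discussion}.
The appendix lists the varieties of coindex at most three.

\section{Preliminaries}
\label{section:preliminaries}

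General references for weighted projective spaces are~\cite{Do82} and~\cite{IF00}.
Let $\PP=\PP(a_0,\ldots,a_N)$ have coordinates $x_i$ of weights $a_0\le\ldots\le a_N$; an exponent in a list of weights denotes repetition.
A subvariety $X\subset\PP$ is a \emph{weighted complete intersection} if its homogeneous ideal is generated by a regular sequence $f_1,\ldots,f_k$
of degrees $d_1\le\ldots\le d_k$. It is \emph{well formed} if no~$N$ of the weights have a common divisor greater than $1$,
and $X\cap\operatorname{Sing}\PP$ has codimension at least two in $X$. Set
$$
A=\CC[x_0,\ldots,x_N]/(f_1,\ldots,f_k)=\bigoplus_{t\ge 0}A_t,\qquad U=\Spec A\setminus\{0\}.
$$
If $X$ is smooth and well formed, then it is disjoint from $\operatorname{Sing}\PP$, and $U$ is smooth,
see~\cite[Proposition~2.11 and Corollary~2.14]{PS20a}. Thus
\begin{equation}\label{eq:free}
\text{$U$ is smooth, and the action of $\CC^*$ on $U$ is free.}
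\end{equation}
In particular, the sheaves $\O_X(t)$ are the powers of the line bundle $\O_X(1)$.

Property~\eqref{eq:free} is all that we use, and it depends only on the graded algebra~$A$.
If some $f_j$ has a linear term, we can eliminate one variable and one equation without changing $A$.
So we may assume that
\begin{equation}\label{eq:minimal}
f_1,\ldots,f_k\in(x_0,\ldots,x_N)^2.
\end{equation}
Equalities $d_j=a_i$ are still allowed; they occur for double quadrics.
If $k=0$, then $X=\PP^n$, and there is nothing to prove.

\begin{notation*}
From now on $X$ has dimension $n=N-k\ge 3$ and codimension $k\ge 1$, and satisfies~\eqref{eq:free} and~\eqref{eq:minimal}.
We write $T$, $\Omega^r$, $\O$ for $T_X$, $\Omega^r_X$, $\O_X$. We denote by $l=\dim A_1$ the number of weights equal to $1$, and set
$$
\kappa=\sum d_j-\sum a_i,\qquad c=n+1+\kappa.
$$
\end{notation*}

\begin{lemma}\label{lemma:basic}
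The variety $X$ has the following properties.
\begin{itemize}
\item[(i)] One has $H^0(\O(t))=A_t$, and $H^q(\O(t))=0$ for $0<q<n$ and all $t$.

\item[(ii)] The residue form $dx_0\wedge\ldots\wedge dx_N/df_1\wedge\ldots\wedge df_k$ on $U$ defines an isomorphism $\omega_X\cong\O(\kappa)$.

\item[(iii)] The Picard group of $X$ is generated by $\O(1)$. Any two non-constant monomials without common variables form a regular sequence in $A$.

\item[(iv)] One has $d_k\ge 2a_N$.
\end{itemize}
\end{lemma}
\begin{proof}
Assertion~(i) holds because $A$ is Cohen--Macaulay of dimension $n+1$, and~(ii) is the adjunction formula.
A complete intersection local ring which is regular in codimension three is factorial, see~\cite[Exp.~XI, Corollaire~3.14]{SGA2}.
Applying this to the vertex of the cone, we see that $A$ is factorial. By~\eqref{eq:minimal} the $x_i$ are pairwise non-associate
irreducible elements of $A$. This gives~(iii), cf.~\cite[\S5.1]{Yu26}.
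If $a_N=1$, assertion~(iv) is clear. Otherwise the $x_N$-axis is not contained in $\Spec A$ by~\eqref{eq:free},
so some $f_j$ contains a monomial $x_N^s$, and $s\ge 2$ by~\eqref{eq:minimal}.
\end{proof}

Hence $X$ is Fano if and only if $\kappa<0$. In this case $i_X=-\kappa$ is its Fano index, and $c$ is its coindex.

For a positive integer $r$ set
$$
e_r=\#\{j\mid r \text{ divides } d_j\}-\#\{i\mid r \text{ divides } a_i\},\qquad k_r=\#\{j\mid d_j=r\}.
$$
It is well known that $e_r\ge 0$ for $r\ge 2$, see~\cite[Lemma~2.15]{PS20a}. We need a slightly stronger inequality.

\begin{lemma}\label{lemma:e-r}
For every $r\ge 2$ one has $e_r\ge k_r$.
\end{lemma}
\begin{proof}
Let $\Lambda_r\subset\mathbb{A}^{N+1}$ be the span of the coordinate axes whose weights are divisible by $r$.
It is pointwise fixed by the $r$-th roots of unity, so it meets $\Spec A$ only at the origin.
If $r$ does not divide $d_j$, then $f_j$ vanishes on $\Lambda_r$. If $d_j=r$, then the restriction of $f_j$ to $\Lambda_r$ is linear,
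so it vanishes by~\eqref{eq:minimal}. The number of the remaining equations must be at least $\dim\Lambda_r$.
\end{proof}

Let $\varphi$ and $\mu$ be the Euler and M\"obius functions. Summing them over the divisors of all degrees and weights, and using $e_1=-(n+1)$, we get
\begin{equation}\label{eq:c-and-l}
c=\sum_{r\ge 2}e_r\varphi(r),\qquad l=n+1-\sum_{r\ge 2}e_r\mu(r).
\end{equation}
Since $\mu(r)\le\frac{1}{2}\varphi(r)$ for $r\ge 2$, this gives the following bound.

\begin{corollary}\label{corollary:l}
One has $l\ge\frac{1}{2}(n+1-\kappa)$. In particular, $l\ge 3$ if $X$ is Fano, and $\kappa\ge 2$ if $l\le 1$.
\end{corollary}

Next we bound the base locus of $|\O(1)|$.

\begin{lemma}\label{lemma:base-locus}
Suppose that $X$ is Fano and $c\ge 3$. Then $A_1$ contains a regular sequence of length $i_X+2$.
\end{lemma}
\begin{proof}
Let $Z\subset\Spec A$ be the common zero locus of $A_1$. It is enough to show that $\dim Z\le c-2$.
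Indeed, then $Z$ has codimension at least $n+3-c=i_X+2$, so that $i_X+2$ general elements of $A_1$ form a regular sequence in the Cohen--Macaulay ring $A$.

The cone $Z$ lies in the affine space $\mathbb{A}^m$ corresponding to the $m=N+1-l$ variables of weight greater than $1$.
By~\eqref{eq:c-and-l} and Lemma~\ref{lemma:e-r} we have
$$
m=k+\sum_{r\ge 2}e_r\mu(r)\le\sum_{r\ge 2}e_r\big(1+\mu(r)\big).
$$
For $r\ge 2$ one has $1+\mu(r)\le\varphi(r)$, with equality only for $r=6$.

Suppose that $e_r>0$ for some $r\neq 6$. Then $m\le c-1$. If $m=0$, then $Z$ is a point.
Otherwise $Z$ does not contain the $x_N$-axis, and $\dim Z\le m-1\le c-2$.

Now suppose that $e_r=0$ for all $r\ge 2$ other than $6$, and put $e=e_6$. Then $m\le c=2e$, and $e\ge 2$.
By Lemma~\ref{lemma:e-r} all the degrees equal $6$ and $k\le e$; hence $k=e$. Since $e_2=0$, the subspace $\Lambda_2\subset\mathbb{A}^m$
has dimension $e$. It meets the cone $Z$ only at the origin, so $\dim Z\le m-e\le e\le c-2$.
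\end{proof}

The last lemma of this section is needed only for Theorem~\ref{theorem:non-Fano}. It relies on the factorization of the Hilbert series
into cyclotomic polynomials, which was used for non-vanishing results in~\cite{Pr26} and~\cite{Yu26}; cf.\ also~\cite{RV02}.

\begin{lemma}\label{lemma:one-section}
Suppose that $l=1$. Then there is a monomial of degree $\kappa$ in the variables $x_1,\ldots,x_N$.
\end{lemma}
\begin{proof}
The Hilbert series of $A/(x_0)$ equals $P(z)=Q(z)/(1-z)^n$, where $Q=\prod_{r\ge 2}\Phi_r^{e_r}$ is a product of cyclotomic polynomials
and has degree $c$. We have to show that the form $\theta=P(z)z^{-\kappa-1}dz$ has a non-zero residue at $0$.
Its other possible poles are $1$ and $\infty$. Since $P(1/z)=(-1)^nz^{-\kappa-1}P(z)$, the residue at $\infty$ equals, up to sign,
the coefficient of $z$ in $P(z)$, which is $l-1=0$.

To find the residue at $1$, substitute $z=\frac{1-u}{1+u}$. This gives
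$$
-\theta=\frac{2^{1-n}\,\widetilde{Q}(u)\,du}{u^n(1-u^2)^2(1-u)^{\kappa-1}},\qquad \widetilde{Q}(u)=(1+u)^c\,Q\left(\frac{1-u}{1+u}\right).
$$
A factor $1+z$ of $Q$ contributes the factor $2$ to $\widetilde{Q}$. A factor $1-2z\cos\psi+z^2$ with $0<\psi<\pi$ contributes
$(2-2\cos\psi)+(2+2\cos\psi)u^2$. So $\widetilde{Q}$ has non-negative coefficients and a positive constant term.
By Corollary~\ref{corollary:l} we have $\kappa\ge 2$, so that all coefficients of the series $(1-u)^{1-\kappa}$ are positive.
Therefore, the residue of $-\theta$ at $u=0$ is positive, and it equals the residue of $\theta$ at $z=0$.
\end{proof}

\section{Non-vanishing of products}
\label{section:products}

Put $\VV=\bigoplus\O(a_i)$ and $\EE=\bigoplus\O(d_j)$. Let $\DD$ be the vector bundle of rank $n+1$ on $X$ whose local sections are
$\CC^*$-invariant vector fields on $U$. The Jacobian matrix of $f_1,\ldots,f_k$ and the Euler vector field give exact sequences
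\begin{equation}\label{eq:tangent}
0\to\DD\to\VV\to\EE\to 0,\qquad 0\to\O\to\DD\to T\to 0.
\end{equation}
Local sections of $\Lambda^r\DD^*(u)$ are $r$-forms of weight $u$ on $U$. The contraction $\iota$ with the Euler field yields an exact sequence
\begin{equation}\label{eq:forms}
0\to\Omega^r(u)\to\Lambda^r\DD^*(u)\stackrel{\iota}{\longrightarrow}\Omega^{r-1}(u)\to 0.
\end{equation}
A form $\alpha$ of weight $u$ with $\iota\alpha=0$ satisfies $\iota d\alpha=u\alpha$ by Cartan's formula.
Hence for $u\neq 0$ the sequence~\eqref{eq:forms} splits as a sequence of sheaves of vector spaces.

The following vanishing is known, cf.~\cite[\S8]{Fl81}. We include a short proof.

\begin{lemma}\label{lemma:vanishing}
Let $0<r<n$.
\begin{itemize}
\item[(i)] If $u<a_0+\ldots+a_r$, then $H^0(\Omega^r(u))=0$.

\item[(ii)] If $0<q<r$ and $q+r<n$, then $H^q(\Omega^r(u))=0$ for all $u$.
\end{itemize}
\end{lemma}
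\begin{proof}
Consider the exact sequence
$$
0\to S^r\EE^*\to\ldots\to\EE^*\otimes\Lambda^{r-1}\VV^*\to\Lambda^r\VV^*\to\Lambda^r\DD^*\to 0.
$$
All its terms but the last are sums of line bundles $\O(t)$. By Lemma~\ref{lemma:basic}(i) we get
$H^q(\Lambda^r\DD^*(u))=0$ for $0<q<n-r$, and every global section of $\Lambda^r\DD^*(u)$ is the restriction of a polynomial $r$-form of weight $u$.

Let $\alpha$ be a non-zero section of $\Omega^r(u)$. Then $u>0$, and so $d\alpha\neq 0$. As $d\alpha$ is the restriction
of a polynomial $(r+1)$-form of weight $u$, we obtain~(i).

For $u\neq 0$ assertion~(ii) follows from the splitting of~\eqref{eq:forms}. For $u=0$ the same sequence shows that $H^q(\Omega^r)$ is a quotient
of $H^{q-1}(\Omega^{r-1})$. By induction it is a quotient of $H^0(\Omega^{r-q})$, which vanishes by~(i).
\end{proof}

Consider the commutative bigraded algebra
$$
\HH=\bigoplus_{p,t}\HH_{p,t},\qquad \HH_{p,t}=H^p\big(X,\Lambda^pT(t)\big).
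$$
We call $t$ the \emph{weight}. One has $\HH_{0,t}=A_t$ and $\HH_{1,0}=H^1(T)$. Moreover, the isomorphism $\Lambda^pT\cong\Omega^{n-p}(-\kappa)$ identifies
$\HH_{p,\kappa}$ with $H^p(\Omega^{n-p})$. Up to signs, $\delta_X$ is given by the multiplication maps
$$
\HH_{1,0}\otimes\HH_{p,\kappa}\longrightarrow\HH_{p+1,\kappa}.
$$

Let $s_j$ be the $j$-th basis section of $\EE(-d_j)$, and let $w_j\in\HH_{1,-d_j}$ be its image under the maps
$H^0(\EE(-d_j))\to H^1(\DD(-d_j))\to H^1(T(-d_j))$. Since $n\ge 3$, the sequences~\eqref{eq:tangent} and Lemma~\ref{lemma:basic}(i)
give an isomorphism of $A$-modules
\begin{equation}\label{eq:presentation}
\HH_{1,\bullet}\cong\bigoplus_{j=1}^k Aw_j\Big/\sum_{i=0}^N A\cdot\Big(w_1\frac{\partial f_1}{\partial x_i}+\ldots+w_k\frac{\partial f_k}{\partial x_i}\Big).
\end{equation}

The next lemma is a form of duality for the Jacobian ring, cf.~\cite{Fl86} and~\cite{Li22}.

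\begin{lemma}\label{lemma:duality}
Suppose that $\kappa\neq 0$. Then for every non-zero $\xi\in\HH_{1,0}$ there is a monomial
$M=w_{j_1}\cdots w_{j_{n-1}}x^\alpha$ of weight $2\kappa$ such that $\xi M\neq 0$.
\end{lemma}
\begin{proof}
By Serre duality the product $\HH_{1,0}\otimes\HH_{n-1,2\kappa}\to\HH_{n,2\kappa}=H^n(\omega_X)$ is a perfect pairing.
So we need to check that $\HH_{n-1,2\kappa}$ is spanned by monomials.
The surjection $\Lambda^{n-1}\DD(2\kappa)\to\Lambda^{n-1}T(2\kappa)$ is identified with the map
$\iota\colon\Lambda^2\DD^*(\kappa)\to\Omega^1(\kappa)$. Since $\kappa\neq 0$, it is surjective on cohomology.
Furthermore, the Koszul resolution
$$
0\to\Lambda^{n-1}\DD\to\Lambda^{n-1}\VV\to\Lambda^{n-2}\VV\otimes\EE\to\ldots\to S^{n-1}\EE\to 0
$$
and Lemma~\ref{lemma:basic}(i) show that the iterated connecting map
$$
H^0\big(S^{n-1}\EE(2\kappa)\big)\to H^{n-1}\big(\Lambda^{n-1}\DD(2\kappa)\big)
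$$
is surjective.

It remains to see that the composition of these two surjections sends a monomial in $s_j$ and $x_i$ to the same monomial in $w_j$ and $x_i$, up to sign.
Lift $s_j$ to a $C^\infty$ section $v_j$ of $\VV(-d_j)$. The form $\bar\partial v_j$ takes values in $\DD(-d_j)$, and its class maps to $w_j$.
The total differential of the Dolbeault resolution of the Koszul algebra $\bigoplus_t\Lambda^\bullet\VV\otimes S^\bullet\EE(t)$
is a derivation, and it sends $v_j$ to $s_j+\bar\partial v_j$. Hence every monomial in the cocycles $s_j$ is cohomologous to the same monomial in the
cocycles $-\bar\partial v_j$.
\end{proof}

Now we show that a class of small weight cannot be annihilated by a long regular sequence.
For $p=1$ this is the argument of~\cite{LPW77}.

\begin{lemma}\label{lemma:Koszul}
Let $1\le p\le\frac{n}{2}$, and let $g_0,\ldots,g_p$ be a homogeneous regular sequence in $A$ of degrees $b_0,\ldots,b_p$. Suppose that
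$$
t+b_0+\ldots+b_p<\kappa+a_0+\ldots+a_{n-p}.
$$
Then no non-zero element of $\HH_{p,t}$ is annihilated by all of $g_0,\ldots,g_p$.
\end{lemma}
\begin{proof}
Tensor the Koszul complex of $g_0,\ldots,g_p$ with the vector bundle $\Lambda^pT(t)\cong\Omega^{n-p}(t-\kappa)$. We obtain a complex of sheaves with terms
$$
K^s=\bigoplus_{|I|=s}\Omega^{n-p}\Big(t-\kappa+\sum_{i\in I}b_i\Big),\qquad 0\le s\le p+1,
$$
where $I$ runs over subsets of $\{0,\ldots,p\}$. It is exact in degrees less than $p+1$, so its $p$-th hypercohomology vanishes.
In the spectral sequence with $E_1^{s,q}=H^q(K^s)$, the term $E_2^{0,p}$ consists of the elements of $\HH_{p,t}$ annihilated by all $g_i$.
For $2\le s\le p+1$ the $s$-th differential maps $E_s^{0,p}$ to a subquotient of $H^{p+1-s}(K^s)$.
This group vanishes for $s\le p$ by Lemma~\ref{lemma:vanishing}(ii), because $0<p+1-s<p\le n-p$.
It vanishes for $s=p+1$ by Lemma~\ref{lemma:vanishing}(i). Thus $E_2^{0,p}=E_\infty^{0,p}=0$.
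\end{proof}

\begin{corollary}\label{corollary:raising}
Let $1\le p\le\frac{n}{2}$, and suppose that $A_1$ contains a regular sequence of length $p+1$. Let $\eta\in\HH_{p,t}$ be a non-zero element, where $t\le\kappa$.
Then there is a monomial $h$ of degree $\kappa-t$ in the variables of weight $1$ such that $\eta h\neq 0$.
\end{corollary}
\begin{proof}
If $t<\kappa$, then $t+p+1\le\kappa+p<\kappa+n-p+1$. By Lemma~\ref{lemma:Koszul} some variable of weight $1$ does not annihilate $\eta$.
Multiply $\eta$ by this variable and repeat.
\end{proof}

For hypersurfaces we will also use the following elementary fact.

\begin{lemma}\label{lemma:Tor}
Let $S$ be a positively graded polynomial ring, and let $J\subset S$ be generated by a homogeneous regular sequence of degrees $\nu_1\le\nu_2\le\ldots$
and of length at least $r$. Let $g_1,\ldots,g_r$ be a homogeneous regular sequence in $S$. If a non-zero element of $S/J$ of degree $e$ is annihilated by all $g_i$, then
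$e+\sum\deg g_i\ge\nu_1+\ldots+\nu_r$.
\end{lemma}
\begin{proof}
The Koszul resolution of $S/(g_1,\ldots,g_r)$ shows that the module $\operatorname{Tor}_r^S(S/(g_1,\ldots,g_r),S/J)$ is non-zero in degree $e+\sum\deg g_i$.
The Koszul resolution of $S/J$ shows that it vanishes in degrees less than $\nu_1+\ldots+\nu_r$.
\end{proof}

\section{Proofs of the main results}
\label{section:proofs}

We begin with the Fano case, where we prove slightly more than is needed for Theorem~\ref{theorem:main}.
Call a monomial \emph{good} if it has weight $\kappa$ and involves only $w_1,\ldots,w_k$ and the variables of weight $1$.
Let $W\subset\HH_{1,0}$ be the subspace annihilated by all good monomials. It contains the kernel of $\delta_X$.

\begin{proposition}\label{proposition:good}
Suppose that $X$ is Fano and is not an even-dimensional intersection of two quadrics. If $X$ is an odd-dimensional double quadric, then $\dim W\le 1$.
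Otherwise $W=0$.
\end{proposition}
\begin{proof}
Let $\xi\in W$ be non-zero. By Lemma~\ref{lemma:duality} there is a monomial
$$
M=w_{j_1}\cdots w_{j_{n-1}}x^\alpha
$$
of weight $-2i_X$ with $\xi M\neq 0$. No such monomial has a good divisor.

Suppose first that $c\ge 4$. Put $q=\lceil i_X/2\rceil$. Then
$$
2(q+1)\le i_X+3\le i_X+c-1=n.
$$
By Lemma~\ref{lemma:base-locus} the space $A_1$ contains a regular sequence of length $q+2$.
The element $\xi w_{j_1}\cdots w_{j_q}$ is non-zero, and lies in $\HH_{q+1,t}$ with $t\le -2q\le\kappa$.
Corollary~\ref{corollary:raising} applied with $p=q+1$ gives a good monomial which does not annihilate~$\xi$. This is a contradiction.

Thus $c\le 3$. Let $d$ be the largest of the degrees $d_{j_1},\ldots,d_{j_{n-1}}$. We have
\begin{equation}\label{eq:degree}
\deg x^\alpha=\sum_{s=1}^{n-1}d_{j_s}-2i_X=\sum_{s=1}^{n-1}(d_{j_s}-2)+2(c-2).
\end{equation}
Let $q$ be the smallest index such that $d_{j_1}+\ldots+d_{j_q}\ge i_X$. This sum exceeds~$i_X$ by at most $d-1$. As $M$ has no good divisors, we conclude that
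\begin{equation}\label{eq:few}
\text{$x^\alpha$ has fewer than $d-1$ factors of weight $1$.}
\end{equation}
If $c=3$, then~\eqref{eq:degree} gives $\deg x^\alpha\ge d$. If $c=2$ and $X$ is a hypersurface, then $d\ge 3$,
and~\eqref{eq:degree} gives $\deg x^\alpha\ge 2(d-2)\ge d-1$. So in both of these cases $x^\alpha$ involves a variable of weight greater than $1$.

Suppose that $a_N=1$. Then $c=\sum(d_j-1)$, and by the previous paragraph $X$ is a quadric or an intersection of two quadrics.
For a quadric the right hand side of~\eqref{eq:degree} is negative, which is absurd. For an intersection of two quadrics the number $i_X=n-1$
is even by assumption, and the product of any $i_X/2$ of the factors $w_{j_s}$ is good. This is again a contradiction.

Therefore, $X$ is one of the four varieties of Lemma~\ref{lemma:small-coindex}. We may assume that the coordinates were chosen as in that lemma.
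Then $w_kx_N=0$ by~\eqref{eq:presentation}. In particular, if $X$ is a hypersurface, then $M$ does not involve $x_N$.
This rules out the hypersurfaces in $\PP(1^{n+1},2)$ and $\PP(1^{n+1},3)$.

Let $X$ be a sextic in $\PP(1^n,2,3)$, and let $y$ be the variable of weight $2$.
The relation $w_1\,\partial f_1/\partial y=0$ expresses $w_1y^2$ through monomials of smaller degree in $y$.
Hence we can choose $M$ of degree at most one in $y$. By~\eqref{eq:degree} it has at least $4(n-1)-2\ge 6$ factors of weight $1$,
contrary to~\eqref{eq:few}.

So $X$ is a double quadric, and $i_X=n-2$. Using the equation $x_N^2+g=0$, we can choose $M$ of degree at most one in $x_N$.
We have seen that $M$ must involve~$x_N$, so it does not involve $w_2$. Now~\eqref{eq:degree} shows that $M=w_1^{n-1}x_N$.
If $n$ is even, then $w_1^{(n-2)/2}$ is a good divisor of $M$. Hence $n$ is odd. We have also shown that the multiplication by $w_1^{n-1}x_N$
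embeds $W$ into the one-dimensional space $\HH_{n,2\kappa}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
By Proposition~\ref{proposition:good} it remains to consider the two exceptional cases.
An intersection of two quadrics of even dimension $n$ has $n$ moduli, while its middle cohomology is of type $(\frac{n}{2},\frac{n}{2})$, see~\cite{Re72}.
So $\delta_X$ is zero, and is not injective.

Let $X$ be an odd-dimensional double quadric, and let $\tau$ be the covering involution $x_N\mapsto -x_N$.
The quadric $X/\tau$ has no odd cohomology, so $\tau$ acts on $H^n(X,\CC)$ by $-1$. Hence it acts trivially on the target of $\delta_X$,
and all anti-invariant classes lie in the kernel of $\delta_X$. The class $w_1x_N\in\HH_{1,0}$ is anti-invariant.
The partial derivatives of $f_1$ lie in the ideal generated by $A_1$, while $x_N$ does not. So~\eqref{eq:presentation} gives
\begin{equation}\label{eq:normal-direction}
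w_1x_N\notin A_1\cdot\HH_{1,-1}.
\end{equation}
In particular, this class is non-zero. By Proposition~\ref{proposition:good} it spans both $W$ and the kernel of $\delta_X$.
\end{proof}

\begin{remark}
The class $w_1x_N$ is tangent to the deformation $f_1+\varepsilon x_N=f_2=0$ of a double quadric to quartic hypersurfaces.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{theorem:non-Fano}]
We have $\kappa\ge 0$. Let $\xi\in\HH_{1,0}$ be non-zero. We will show that $\xi A_\kappa\neq 0$.
If $l\ge 2$, this follows from Lemma~\ref{lemma:basic}(iii) and Corollary~\ref{corollary:raising} with $p=1$.

Suppose that $l=1$. Write $\kappa=r+sa_1$ with $0\le r<a_1$. By Lemma~\ref{lemma:one-section} there is a monomial $h$ of degree $\kappa$ which does not involve $x_0$.
We may assume that $\xi h=0$. Then $\xi x_0^r\neq 0$. This is clear for $r=0$, and otherwise it follows from Lemma~\ref{lemma:Koszul}
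applied to the pair $x_0^r$, $h$, because $r+\kappa<\kappa+a_1$.
The same lemma applied to the pair $x_0^{a_1}$, $x_1$ shows that for $t\le\kappa-a_1$ no non-zero element of $\HH_{1,t}$ is annihilated by $A_{a_1}$.
Using this $s$ times, starting from $\xi x_0^r$, we obtain $\xi A_\kappa\neq 0$.

Finally, suppose that $l=0$, and $X$ is a hypersurface of degree $d$. By Lemma~\ref{lemma:e-r} the weights are pairwise coprime and their product divides $d$.
In particular, $a_0,\ldots,a_4$ are at least $2,3,5,7,11$, respectively. Put $b=a_0a_1a_2$. Then
$$
b\le\frac{d}{77},\qquad a_2a_3\le\frac{d}{66},\qquad \sum a_i\le\frac{(n+2)d}{2^{n+1}}<\frac{d}{2}.
$$
Choose an integer $u\equiv\kappa\pmod b$ with $a_2a_3\le u<a_2a_3+b$. Then $2u<\frac{d}{2}<\kappa$.
Since $u\ge a_2a_3\ge a_0a_1$, there is a monomial of degree $u$ in $x_0,x_1$, and another one in $x_2,x_3$.
So $\xi A_u\neq 0$ by Lemma~\ref{lemma:Koszul}.

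It remains to check that for $t\le\kappa-b$ no non-zero element of $\HH_{1,t}$ is annihilated by $A_b$.
By~\eqref{eq:presentation} the space $\HH_{1,t}$ is the component of degree $t+d$ of the quotient of $\CC[x_0,\ldots,x_N]$
by the regular sequence of partial derivatives of~$f_1$. If it contains a non-zero element annihilated by $x_0^{b/a_0}$, $x_1^{b/a_1}$, and $x_2^{b/a_2}$,
then Lemma~\ref{lemma:Tor} gives
$$
t+d+3b\ge 3d-\sum a_i=2d+\kappa.
$$
Since $d>2b$, this implies $t>\kappa-b$.
\end{proof}

\begin{remark}\label{remark:vector-fields}
Let $X$ be Fano and not a quadric. Then $c\ge 2$ by~\eqref{eq:c-and-l} and Lemma~\ref{lemma:small-coindex}, that is, $i_X<n$.
Hence $H^0(T)=H^0(\Omega^{n-1}(i_X))=0$ by Lemma~\ref{lemma:vanishing}(i). So the linear algebraic group $\Aut(X)$ is finite, as was proved in~\cite{PS19}.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{corollary:families}]
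The Fano index is constant in the family. Projective spaces and quadrics are locally rigid, so we may assume that the index is less than $n$.
Then the fibers have $H^q(T)=0$ for $q\neq 1$ by Remark~\ref{remark:vector-fields} and Akizuki--Nakano vanishing.
Thus $h^1(T)$ is constant, and the Kodaira--Spencer map is a morphism of vector bundles on $B$. By assumption it takes values in the kernels of the maps $\delta_X$.

Let $B'\subset B$ be the open set where this morphism is non-zero. By Theorem~\ref{theorem:main} all fibers over $B'$ are odd-dimensional double quadrics,
and their Kodaira--Spencer classes are anti-invariant. On the other hand, by Lemma~\ref{lemma:basic}(i) the line bundle $\O(1)$ and its sections extend from a fiber
to its neighborhood. So, locally on $B'$, the family is a double cover of a family of smooth quadrics, and the Kodaira--Spencer classes are invariant.
Therefore, $B'$ is empty. A family with constant $h^1(T)$ and zero Kodaira--Spencer map is locally trivial, see~\cite{KS58}.
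The last assertion holds because horizontal holomorphic maps from $\CC$ to a period domain are constant, see~\cite[\S9]{GS69}.
\end{proof}

\section{Automorphisms}
\label{section:automorphisms}

In this section $X$ satisfies the assumptions of Theorem~\ref{theorem:automorphisms}.
An automorphism $\sigma$ of $X$ has finite order by Remark~\ref{remark:vector-fields}, and preserves $\O(1)$ by Lemma~\ref{lemma:basic}(iii).
So it lifts to a graded automorphism of $A$. The lift is unique up to the action of $\CC^*$, and we choose it of finite order.
It acts on the algebra $\HH$. We can choose the generators $x_i$ and the equations $f_j$ to be eigenvectors.
Then $w_j$ is an eigenvector too, and its eigenvalue is inverse to that of $f_j$. Note that $w_j\neq 0$ by~\eqref{eq:minimal} and~\eqref{eq:presentation}.

\begin{lemma}\label{lemma:negative-weights}
Suppose that $X$ is not a cubic hypersurface. Then for $t<0$ no non-zero element of $\HH_{1,t}$ is annihilated by two linearly independent elements of $A_1$.
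\end{lemma}
\begin{proof}
We may take the two elements as coordinates. If $c\ge 3$, then $t+2<c-1=\kappa+n$, and Lemma~\ref{lemma:Koszul} applies.
Otherwise $X$ is one of the first two hypersurfaces of Lemma~\ref{lemma:small-coindex}, with an equation $x_N^2+g=0$ of degree $d=4$ or $d=6$.
By~\eqref{eq:presentation} the space $\HH_{1,t}$ is the component of degree $t+d$ of the quotient of $\CC[x_0,\ldots,x_{N-1}]$ by the partial derivatives of $g$.
If the assertion fails, Lemma~\ref{lemma:Tor} gives $t+d+2\ge 6$ for $d=4$, and $t+d+2\ge 9$ for $d=6$. Both inequalities contradict $t<0$.
\end{proof}

\begin{proposition}\label{proposition:involution}
Let $\sigma$ be a non-trivial automorphism of $X$ which acts trivially on the subspace $A_1\cdot\HH_{1,-1}$ of $\HH_{1,0}$.
Then $a_{N-1}<a_N$, $d_k=2a_N$, and $d_j\le a_N$ for $j<k$. Moreover, in suitable coordinates a lift of $\sigma$ changes the sign of $x_N$,
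and fixes the other variables and all $f_j$.
\end{proposition}
\begin{proof}
First we exclude the case of a cubic. Let $J$ be the ideal generated by the partial derivatives of its equation.
The quotient $R=\CC[x_0,\ldots,x_{n+1}]/J$ is an Artinian Gorenstein algebra with socle in degree $n+2\ge 5$, and $\sigma$ acts on~$R_3$ by a scalar.
If $x_ix_j\notin J$, then $x_ix_jh\notin J$ for some quadratic monomial~$h$. Comparing $x_ih$ and $x_jh$, we see that $x_i$ and $x_j$ have the same eigenvalue.
Since $\sigma$ is non-trivial, some variable has an eigenvalue different from those of at least two other variables.
So $J$ contains two linearly independent quadrics with a common factor. This is impossible, since $J$ is generated by a regular sequence of quadrics.

Now we can use Lemma~\ref{lemma:negative-weights}. Multiplying $w_1$ by variables of weight $1$, we find a non-zero eigenvector $\eta\in\HH_{1,-1}$.
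Its products with the variables of weight $1$ are invariant, and at most one of them vanishes.
So all these variables except possibly one have the same eigenvalue. Rescale the lift so that this eigenvalue is $1$.
By Corollary~\ref{corollary:l} at least two variables of weight $1$ are now invariant.
Any non-zero eigenvector in $\HH_{1,t}$ with $t<0$ can be multiplied by these two variables until it becomes a non-zero element of $A_1\cdot\HH_{1,-1}$.
Therefore, $\sigma$ acts trivially on $\HH_{1,t}$ for all $t<0$. In particular, all $w_j$ and all $f_j$ are invariant.

Let $Y\neq\varnothing$ be the set of non-invariant variables, and let $a$ be the largest of their weights. Put $L=\{j\mid d_j>a\}$;
then $k\in L$ by Lemma~\ref{lemma:basic}(iv). For $y\in Y$ and $j\in L$ the class $w_jy$ has negative weight and a non-trivial eigenvalue, so it is zero.
Let $q_j$ be the part of $f_j$ which is quadratic in the usual sense. Taking linear terms in~\eqref{eq:presentation},
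we see that $w_jy$ is a linear combination with constant coefficients of the derivatives of $w_1q_1+\ldots+w_kq_k$ with respect to $x_0,\ldots,x_N$;
here the $w_j$ are regarded as independent variables.
Hence, for every non-zero vector $\lambda\in\CC^L$, each $y\in Y$ is a linear combination of the partial derivatives of the quadratic form
$q_\lambda=\sum_{j\in L}\lambda_jq_j$.

The form $q_\lambda$ is invariant, so it is the sum of a form $q_\lambda'$ in the variables from~$Y$ and a form in the other variables.
We conclude that $q'_\lambda$ is non-degenerate for all $\lambda\neq 0$. Its determinant is a homogeneous polynomial of positive degree in $\lambda$, and
thus $L=\{k\}$. Also, every variable from $Y$ occurs in a quadratic monomial of $f_k$. Since $d_k\ge 2a_N$, all variables from $Y$ have weight $a=a_N=d_k/2$.

If $a=1$, then $k=1$ and $X$ is a quadric, which is excluded. So $a>1$, and $d_j\le a$ for $j<k$.
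By Lemma~\ref{lemma:e-r} applied with $r=a$, there is only one variable of weight $a$. Hence $Y=\{x_N\}$.
As $x_N^2$ occurs in the invariant polynomial $f_k$, the eigenvalue of $x_N$ is $-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:automorphisms}]
Suppose that a non-trivial automorphism $\sigma$ acts trivially on $H^n(X,\CC)$.
By Proposition~\ref{proposition:good} and~\eqref{eq:normal-direction} the subspace $A_1\cdot\HH_{1,-1}$ has zero intersection with $W$.
So the equivariant map $\delta_X$ is injective on this subspace, and $\sigma$ acts on it trivially.
Thus $\sigma$ is as in Proposition~\ref{proposition:involution}; in particular, $X$ is not a cubic.
By Lemma~\ref{lemma:negative-weights} there is a non-zero element $\xi\in A_1\cdot\HH_{1,-1}$. Since $\xi\notin W$, its product with some good monomial is non-zero.
This product is an invariant element of $\HH_{p,\kappa}$ for some $p$.
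However, $\sigma$ changes the sign of the residue form of Lemma~\ref{lemma:basic}(ii). So the corresponding class in $H^p(\Omega^{n-p})$ is anti-invariant.
This contradiction proves~(i).

Now let $\sigma$ be a non-trivial automorphism which acts trivially on $\HH_{1,0}$. Again it is as in Proposition~\ref{proposition:involution}.
For $j<k$ the polynomial $f_j$ does not involve $x_N$. If $d_j=a_N$, then $w_jx_N\in\HH_{1,0}$ is anti-invariant, and it is non-zero by~\eqref{eq:presentation}.
Hence $d_j<a_N$ for all $j<k$. Moreover, $\sigma$ is unique: its lift fixes the subring of $A$ generated by the elements of degree less than $a_N$,
and $A$ has degree two over this subring.

Conversely, suppose that $d_k=2a_N$ and $d_j<a_N$ for $j<k$. Then $a_N>1$, because $X$ is not a quadric. So $x_N^2$ occurs in $f_k$, and we may assume that $f_k=x_N^2+g$,
where $g$ does not involve $x_N$. Consider the non-trivial involution $x_N\mapsto -x_N$. The anti-invariant part of $\HH_{1,0}$ consists of multiples of $w_kx_N$,
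since $w_jx_N$ has positive weight for $j<k$. But $w_kx_N=0$ by~\eqref{eq:presentation}. This proves~(ii).
\end{proof}

\begin{remark}
The sign of the residue form matters here. The covering involution of a three-dimensional double quadric acts trivially on the spaces $\HH_{p,\kappa}$,
but acts by $-1$ on $H^3(X,\CC)$. This accounts for the difference between Theorem~\ref{theorem:automorphisms}(i) and Theorem~1.4(3) of the preprint~\cite{Li22}.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{corollary:general}]
Consider the family over the open set of all tuples $(f_1,\ldots,f_k)$ for which~\eqref{eq:free} holds.
Its relative automorphism scheme is of finite type and has finite fibers, so it is \'etale over a dense open subset of the base.
Hence every automorphism of a general fiber $X$ extends to the nearby fibers, and fixes all Kodaira--Spencer classes of the family.
By~\eqref{eq:presentation} these classes fill $H^1(X,T_X)$. It remains to apply Theorem~\ref{theorem:automorphisms}(ii).
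\end{proof}

\section{Discussion}
\label{section:discussion}

Theorems~\ref{theorem:main} and~\ref{theorem:non-Fano} leave one class of smooth weighted complete intersections of dimension at least three untreated.

\begin{question}
Let $X$ be a smooth well formed weighted complete intersection of dimension $n\ge 3$ and codimension $k\ge 2$ such that $H^0(X,\O_X(1))=0$.
Does $X$ satisfy the infinitesimal Torelli theorem?
\end{question}

By Corollary~\ref{corollary:l} such a variety has $\kappa\ge n+1$. Its geometric genus is positive by~\cite{Pr26}.
To arrive at the weight $\kappa$ exactly, our method needs a regular sequence of elements of one and the same small degree.
We do not know whether such a sequence exists for arbitrary weights.

\appendix
\section{Smooth weighted complete intersections of small coindex}

Fano manifolds of coindex at most three are classified, and the list below is known.
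Since we allow equalities $d_j=a_i$, we derive it directly from Lemma~\ref{lemma:e-r}.

\begin{table}[h]
\centering
\begin{tabular}{||c|c|c||}
\hline
\hline
$\PP$ & Degrees & $c$ \\
\hline
\hline
$\PP(1^{n+1},2)$ & $4$ & $2$ \\
\hline
$\PP(1^{n},2,3)$ & $6$ & $2$ \\
\hline
$\PP(1^{n+1},3)$ & $6$ & $3$ \\
\hline
$\PP(1^{n+2},2)$ & $2,4$ & $3$ \\
\hline
\hline
\end{tabular}
\medskip
\caption{Varieties with $c\le 3$ and $a_N>1$}\label{table:coindex}
\end{table}

\begin{lemma}\label{lemma:small-coindex}
Suppose that $c\le 3$ and $a_N>1$. Then $X$ is listed in Table~\ref{table:coindex}. In suitable coordinates $f_k=x_N^2+g$,
and $x_N$ occurs neither in $g$ nor in the other equation, if there is one. In the second case $g$ contains the cube of the variable of weight $2$.
In the last case $X$ is a double quadric.
\end{lemma}
\begin{proof}
By~\eqref{eq:c-and-l} we have $e_r=0$ for all $r\ge 2$ other than $2$, $3$, $4$, $6$, and
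$$
c=e_2+2(e_3+e_4+e_6).
$$
Let $m_r$ be the number of weights equal to $r$. M\"obius inversion gives $k_r-m_r=\sum_{s\ge 1}\mu(s)e_{rs}$.
Together with Lemma~\ref{lemma:e-r}, this shows that $m_r=0$ and $k_r=e_r$ for $r\ge 4$, while
$$
m_3=e_6-(e_3-k_3)\le e_6,\qquad m_2=e_4+e_6-(e_2-k_2)\le e_4+e_6.
$$
Since $a_N>1$, we get $e_4+e_6=1$. Hence $e_3=k_3=0$, and $(e_2,k_2)$ is one of the pairs $(0,0)$, $(1,0)$, $(1,1)$.
The resulting six possibilities are the four rows of the table, a quartic in $\PP^{n+1}$, and multidegree $(2,6)$ in $\PP(1^{n+1},2,3)$.
The quartic has $a_N=1$. For multidegree $(2,6)$ the polynomial $f_1$ is a quadratic form in the variables of weight $1$.
Then $U$ contains a point where all these variables vanish, and it is singular at this point.

In each case of the table the $x_N$-axis is not contained in $\Spec A$, so $f_k$ contains~$x_N^2$, and we can complete the square.
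For the same reason the sextic in $\PP(1^n,2,3)$ contains the cube of the variable of weight $2$.
In the last case $f_1$ is a quadratic form in the variables of weight $1$ by~\eqref{eq:minimal}. It is non-degenerate because $U$ is smooth.
\end{proof}

\end{document}
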